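\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Og}{\Omega}
\newcommand{\og}{\omega}
\newcommand{\eg}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\em The Optimal Spectral Gap for Strong Solutions\\[1mm] to Strongly Coupled Elliptic Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find, in every dimension, the optimal spectral gap under which a~priori control of the mean oscillation yields strong solutions to nonlinear strongly coupled elliptic systems. The same constant is the exact threshold for everywhere $C^{1,\alpha}$ regularity of weak solutions to $\Div A(Du)=0$. For $n\ge3$ it is strictly larger than Koshelev's constant, and Ne\v cas's singular map is extremal.
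\end{abstract}

\section{Introduction}

This paper is concerned with {\em strong} solutions to the system
\begin{equation}\label{e1}
\left\{\begin{array}{l}-\Div A(x,u,Du)=\hat f(x,u,Du)\ \text{ in }\Og,\\[1mm]
u=0\ \text{ on }\partial\Og,\quad\text{or}\quad \partial_\nu u=0\ \text{ on }\partial\Og.\end{array}\right.
\end{equation}
The domain $\Og\subset\RR^n$, $n\ge2$, is smooth and bounded, $u$ has values in $\RR^m$, and $A$ is an $m\times n$ matrix. A solution is called strong if it lies in $W^{2,p}(\Og)$ for all $p<\infty$. Operator norms are written $\|\cdot\|$. Our structural conditions are the following.

\begin{description}
\item[A)] $A(x,u,\zeta)$ is $C^1$ and $A(x,u,0)=0$. There are a $C^1$ function $\lambda(u)\ge\lambda_0>0$ and constants $C_*,C_1$ and $\Lambda\ge0$ such that
\begin{gather*}
\ip{A_\zeta\xi,\xi}\ge\lambda(u)|\xi|^2,\qquad \|A_\zeta\|\le C_*\lambda(u),\qquad |\lambda_u|\le\Lambda\lambda(u),\\
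|A_u|\le C_1\Lambda\lambda(u)|\zeta|,\qquad |A_x|\le C_1\lambda(u)|\zeta|.
\end{gather*}
\item[F)] $\hat f$ is continuous and, for some $C^1$ map $f(u)$ with $|f_u|\le C_1\lambda(u)$ (possibly $f=0$),
\[|\hat f(x,u,\zeta)-f(u)|\le C_1\lambda(u)\,(1+|u|+|\zeta|+\Lambda|\zeta|^2).\]
\item[N)] For the Neumann problem only: $A(x,u,\zeta)\nu(x)=0$ if $x\in\partial\Og$ and $\zeta\nu(x)=0$.
\end{description}
Strict monotonicity, applied to $\zeta$ and $\zeta-\zeta\nu\otimes\nu$, gives the converse of the implication in N). Thus N) says that the Neumann and no-flux conditions agree. It is automatic for cross diffusion systems, where $A=A(x,u)\zeta$ with an $m\times m$ matrix $A(x,u)$.

Le \cite[Theorem 3.2]{Le1} considered \eqref{e1}, with data independent of $x$ and a differentiable reaction term, under the condition
\begin{description}
\item[SG)] $C_*<(n-2)/(n-4)$ if $n>4$.
\end{description}
His theorem asserts that a strong solution exists if the solutions of an associated family of systems are uniformly bounded in $W^{1,2}$ and have uniformly small mean oscillation on small balls. The later work \cite{Le2} treats degenerate and singular quasilinear systems under other oscillation hypotheses, and again assumes a spectral gap. We replace SG) by the following condition, in which
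\begin{equation}\label{Kn}
K_n=\left(\frac{3(n^2-1)}{(2n-1)(n^2-2n+3)}\right)^{1/2}.
\end{equation}
\begin{description}
\item[G)] There is $K<K_n$ such that, for each $(x,u)$, either $A(x,u,\cdot)$ is linear, or there is $c=c(x,u)>0$ with $\|I-cA_\zeta(x,u,\zeta)\|\le K$ for all $\zeta$.
\end{description}
Under A), this holds in each of the following cases:
\begin{description}
\item[i)] $A$ is linear in $\zeta$, and $C_*$ is arbitrary;
\item[ii)] $A_\zeta$ is symmetric and $C_*<(1+K_n)/(1-K_n)$ (take $c^{-1}=(1+C_*)\lambda/2$);
\item[iii)] $1-C_*^{-2}<K_n^2$ (take $c^{-1}=C_*^2\lambda$), which is always true if $n=2$.
\end{description}

Our main result, Theorem \ref{extthm}, gives a strong solution under G). It asks only for an $L^1$ bound and for the smallness of the mean oscillation below one fixed level, and the reaction term may be merely continuous and quadratic in $Du$. Theorem \ref{nonext} shows that {\em for every $n\ge3$ the result is false with $K=K_n$}, and that the bound in ii) cannot be raised.

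The heart of the matter is the regularity of weak solutions to $\Div A(Du)=0$. Singular solutions were found by Ne\v cas \cite{Ne}, and in lower dimensions in \cite{HLN,SY,MS}. The best sufficient condition on the spectral gap known to us is Koshelev's \cite{Ko},
\[K^2\Big(1+\frac{(n-2)^2}{n-1}\Big)<1;\]
see \cite{KM} for related estimates. This condition is sharp for linear systems with measurable coefficients, and one applies it to each derivative of $u$ separately. We use two further facts: $D^2u$ is symmetric, and the fluxes of the differentiated systems are the derivatives of a single field. As a result, {\em all weak solutions are $C^{1,\alpha}$ exactly when $K<K_n$} (Theorem \ref{reg} and Proposition \ref{sing}). In the plane, gains over the linear theory in the H\"older exponent were obtained for autonomous Beltrami equations in \cite{ACFJK} and, by Fourier--Mellin analysis, in \cite{HZ}. For symmetric $A_\zeta$ the bounds on the eigenvalue ratio $C_*$ compare as follows.
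\begin{center}
\begin{tabular}{l|cccccc}
$n$&3&4&5&6&10&large\\ \hline
SG)&none&none&3&2&1.33&$1+2/n$\\
Koshelev&9.90&4.79&3.49&2.91&2.08&$1+\sqrt{4/n}$\\
optimal&$9+4\sqrt5\approx17.94$&7.49&5&3.93&2.53&$1+\sqrt{6/n}$
\end{tabular}
\end{center}
Since $K_n^2\ge3/(2n-1)>(n-3)^{-2}$ for $n\ge5$, the optimal bound exceeds that of SG) in all these dimensions.

Theorem \ref{nonext} also shows that \cite[Theorem 3.2]{Le1} does not hold as stated for $n=3,4,5$. Its proof passes from the H\"older continuity of $u$ to that of $Du$, a step which is valid if $n=2$ or $A$ is linear in $\zeta$, but not in general. For $n\ge6$ we leave undecided the systems that satisfy SG) but not G); these are nonlinear in $\zeta$ with $A_\zeta$ nonsymmetric. We also do not determine the best constant when $m$ is small, or for no-flux conditions without N).

Section \ref{estsec} contains the estimates. Its new ingredients are two weighted inequalities, one in $\RR^n$ and one in a half space; the freezing and rescaling arguments that follow them are of a classical kind. Existence is proved in Section \ref{extsec} with the homotopy of \cite{Le1}, and optimality in Section \ref{optsec}.

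\section{A-priori estimates and H\"older continuity of the gradient}\label{estsec}

In the Neumann case, weak solutions are understood with the no-flux condition. The average of $u$ over $B$ is denoted by $u_B$. The goal of this section is the following estimate.

\begin{propo}\label{apriori}
Assume A), F), N) and G). There are positive constants $\mu_0$, $C$ and $R_\Og\le1$, depending only on $n,m,\Og,K,C_*,C_1$, with the following property. Let $u\in C^1(\bar\Og)$ be a weak solution to \eqref{e1} such that, for some $R_0\in(0,R_\Og]$,
\begin{equation}\label{osc}
\Lambda\fint_B|u-u_B|\,dx\le\mu_0\quad\text{for all balls $B\subset\Og$ of radius at most $R_0$}.
\end{equation}
Then $\|u\|_{C^1(\bar\Og)}\le CR_0^{-n-1}(1+\|u\|_{L^1(\Og)})$.
\end{propo}

\subsection{Weighted inequalities for gradients and divergence free fields}

In this subsection $n\ge3$, $N=n-1$ and $d=n-2$. We write $r=|x|=e^t$ and $\og=x/r\in S=S^{n-1}$. A dot denotes $\partial_t$, while $\nabla$ and $\Delta_S$ are the gradient and Laplacian of $S$, acting on Cartesian components. For vector fields $V,W$ put
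\[[V,W]=\int_\RR\int_S\Big(\ip{\nabla V,\nabla W}+\frac2n\ip{\dot V,\dot W}\Big)d\og\,dt,\qquad [V]=[V,V]^{1/2}.\]
The density of $[V]^2$ lies between $\frac2n|x|^{2-n}|DV|^2dx$ and $|x|^{2-n}|DV|^2dx$. Both lemmas below are stated for scalar $u$, and extend to vector valued $u$ by summation.

\begin{lemma}\label{inner}
Let $u\in W^{2,2}_{loc}(\RR^n)$ and $J\in W^{1,2}_{loc}(\RR^n,\RR^n)$ with $\Div J=0$. Suppose that $D^2u$ and $DJ$ vanish near $0$ and near infinity. Then $[Du-J]\ge K_n[Du]$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{angle}
[J,Du]^2\le(1-K_n^2)[J]^2[Du]^2,\qquad 1-K_n^2=\frac{2nd^2}{(2n-1)(n^2-2n+3)}.
\end{equation}
Let $Y$ run over an orthonormal basis of spherical harmonics. If $Y$ has degree $k$, put $\mu=k(k+d)$ and $\mu'=\mu-N$. Then
\begin{equation}\label{vsh}
-\Delta_S(Y\og)=(\mu+N)Y\og-2\nabla Y,\qquad -\Delta_S\nabla Y=(\mu'+2)\nabla Y-2\mu Y\og.
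\end{equation}
So the spaces $\mathrm{span}\{Y\og,\nabla Y\}$ are invariant under $\Delta_S$, and they are mutually orthogonal in $L^2(S,\RR^n)$. For each $t$ their closed span contains $Du$. By the Cauchy--Schwarz inequality, it is enough to prove \eqref{angle} for the components in one such space. These have the form
\[Du=D(rg(t)Y)=(g+\dot g)Y\og+g\nabla Y,\qquad J=p(t)Y\og+q(t)\nabla Y,\qquad \mu q=\dot p+Np,\]
the last relation being $\Div J=0$. If $k=0$ then $\dot p+Np=0$ and $p$ has compact support, so $J=0$.

Let $k\ge1$. For $V_i=a_iY\og+b_i\nabla Y$, \eqref{vsh} shows that $[V_1,V_2]$ is the integral in $t$ of
\[(\mu+N)a_1a_2-2\mu(a_1b_2+a_2b_1)+\mu(\mu'+2)b_1b_2+\tfrac2n(\dot a_1\dot a_2+\mu\dot b_1\dot b_2).\]
For the pair $J,Du$ the coefficient of $\dot p\dot g$ is $-2+\frac2n(1+N)=0$, which is the reason for the factor $2/n$. The expression reduces to
\[d\mu'pg+\partial_t\big(\mu'pg+\tfrac2n\dot p\dot g\big).\]
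If $k=1$ then $\mu'=0$ and $\dot p,\dot g$ have compact support, so $[J,Du]=0$. If $k\ge2$ then $p,g$ have compact support. Dropping the nonnegative terms with derivatives, we get
\[[J,Du]=d\mu'\int pg,\qquad [Du]^2\ge\mu'(\mu-1)\int g^2,\qquad [J]^2\ge\frac{\mu'}{\mu}\big(\mu+N(N-2)\big)\int p^2.\]
Hence \eqref{angle} holds with the constant $d^2\mu/\big((\mu-1)(\mu+N(N-2))\big)$. This decreases in $\mu$, and equals $1-K_n^2$ for $k=2$, where $\mu=2n$.
\end{proof}

At a Dirichlet boundary the flux has no $W^{1,2}$ reflection in general. We reach the same constant with a different weight and the tangential derivatives $D'=(D_1,\dots,D_{n-1})$. Put
\[\beta=d/n,\qquad w=x_n^\beta|x|^{-d-\beta}\quad\text{on }\RR^n_+=\{x_n>0\}.\]

\begin{lemma}\label{half}
Let $u\in W^{2,2}$ and $J\in W^{1,2}$ on bounded subsets of $\RR^n_+$, with $u=0$ on $\{x_n=0\}$ and $\Div J=0$. Suppose that $D^2u$ and $DJ$ vanish near $0$ and near infinity. Then $Z=Du-J$ satisfies
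\[\int_{\RR^n_+}w|D'Z|^2dx\ge K_n^2\int_{\RR^n_+}w|D'Du|^2dx.\]
\end{lemma}

\begin{proof}
Let $S_+$ be the upper hemisphere. We multiply $dx$ and $d\og$ by one constant so that $\int_{S_+}\og_n^{2-\beta}=1$. Define
\[\kappa=\frac{2(n+1)}n,\qquad \vartheta=\frac{1-\beta^2-K_n^2}{\beta^2},\qquad \theta_n=N\vartheta=\frac{5n-3}{2n-1}\cdot\frac{N^2}{N^2+2}.\]
The sequence $\theta_n$ increases, with $\theta_3=\frac85$, $\theta_4=\frac{153}{77}$ and $\theta_5=\frac{176}{81}$. In particular $(n+2)\vartheta\ge\kappa$.

{\em Step 1: an identity.} The function $v=D'u$ vanishes on $\{x_n=0\}$, near $0$ and near infinity. By Hardy's inequality $wv\in W^{1,2}_0$, and so $\int D_jZ\cdot D(wv_j)=\int Dv_j\cdot D(wv_j)$ for $j<n$. Define $R_j$ by
\[\beta R_j=D_jZ-(1-\beta)w^{-1}D(wv_j).\]
We expand $\int w|R|^2$ and use $2\int v_jDv_j\cdot Dw=-\int v_j^2\Delta w$, together with
\[\frac{\Delta w}w=-\frac{\beta(1-\beta)}{x_n^2}-\frac{\beta(d+\beta)}{r^2},\qquad \frac{|Dw|^2}{w^2}=\frac{\beta^2}{x_n^2}+\frac{d^2-\beta^2}{r^2}.\]
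These give $\beta(1-\beta)\Delta w+(1-\beta)^2|Dw|^2/w=\kappa\beta^2w/r^2$, and therefore
\begin{equation}\label{ident}
\beta^{-2}\int w\big(|D'Z|^2-K_n^2|Dv|^2\big)=\int w|R|^2+\int w\Big(\vartheta|Dv|^2-\kappa\frac{|v|^2}{r^2}\Big)=:I_1+I_2.
\end{equation}
We will bound both terms from below by means of the moment
\[M(t)=r^{-1}\int_{S_+}u(r\og)\,\og_n\og'\,d\og\in\RR^{n-1},\qquad \og'=(\og_1,\dots,\og_{n-1}).\]
It belongs to $W^{2,2}(\RR)$ and has compact support, because $u$ is a multiple of $x_n$ near $0$ and near infinity.

{\em Step 2: the term $I_2$.} Let $P$ be a homogeneous polynomial of degree $k$ in $x'$. Then $x_n^{-\beta}\Div\big(x_n^\beta D(x_n^{1-\beta}P)\big)=x_n^{1-\beta}\Delta P$. In polar coordinates, this says that the operator $-\og_n^{-\beta}\Div_S(\og_n^\beta\nabla\,\cdot\,)$ is triangular on the functions $\og_n^{1-\beta}P(\og')$, with diagonal entries $(k+1-\beta)(k+N)$. These functions span a dense subspace of $L^2(S_+,\og_n^\beta)$. Thus the first Dirichlet eigenvalue is $2N/n$, with normalized eigenfunction $\og_n^{1-\beta}$, and all the others are at least $n+2$. Since $(n+2)\vartheta\ge\kappa$,
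\[I_2\ge\int\big(\vartheta|\dot a|^2-\delta|a|^2\big)dt,\qquad a(t)=\int_{S_+}v\,\og_n\,d\og,\qquad \delta=\kappa-\frac{2\theta_n}n.\]
Differentiating $\int_{B_r^+}x_nD'u\,dx=r^{n+1}M$ gives $a=\dot M+(n+1)M$. Also $(n+1)^2\vartheta-\delta\ge(n-1)\kappa\ge\frac34\kappa^2$. Hence
\begin{equation}\label{I2}
I_2\ge\kappa^2\int\Big(\frac34|\dot M|^2-\frac n2(n+1-\theta_n)|M|^2\Big)dt.
\end{equation}

{\em Step 3: the term $I_1$.} We have $R_j=D_jH+\kappa v_jx/r^2$, where $\beta H=Z-(1-\beta)(Du+\beta ue_n/x_n)$. For compactly supported $\xi,g\in W^{2,2}(\RR,\RR^{n-1})$, functions of $t$, put $q=\dot g-Ng$ and, for $j,l<n$,
\begin{align*}
\Xi_{jl}&=r^{1-n}\og_n\big(\xi_j\og_l-\delta_{jl}\,\xi\cdot\og'\big),\\
\Xi_{jn}&=\sum_{i<n}D_i\big(r^{1-n}(x_ig_j-x_jg_i)\big)=r^{1-n}\big(d\,g_j+|\og'|^2q_j-\og_j\,\og'\cdot q\big).
\end{align*}
Then $\sum_{j<n}D_j\Xi_{jl}=0$ for all $l\le n$. An integration by parts in $x'$ removes $H$ and gives
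\[\int\ip{R,\Xi}\,dx=-\kappa\sum_{j,l}\int u\,\Xi_{jl}\frac{\delta_{jl}-2\og_j\og_l}{r^2}\,dx=\kappa d\int(\xi+2g)\cdot M\,dt.\]
For $s>-1$ we have $\int_{S_+}\og_n^s\og_1^2=\frac1{s+1}\int_{S_+}\og_n^{s+2}=\frac1{n+s}\int_{S_+}\og_n^s$. It follows that
\[\int\frac{|\Xi|^2}w\,dx=\int\Big(\frac{2d}{n+2-\beta}|\xi|^2+b_0|g|^2+b_1|\dot g|^2\Big)dt,\]
where
\[b_1=\frac{d(n+1)}{(1-\beta)(n+2-\beta)},\qquad b_0=N^2b_1+\frac{d^2(n-\beta-2N)}{1-\beta}.\]
Now $I_1\ge2\int\ip{R,\Xi}-\int|\Xi|^2/w$. We take $\xi=\frac\kappa2(n+2-\beta)M$ and $g=\gamma\kappa M$ with a constant $\gamma$, and add \eqref{I2}. The result is
\[\frac{I_1+I_2}{\kappa^2}\ge\Big[\frac n2\Big(\theta_n-2-\frac4{n^2}\Big)+4d\gamma-b_0\gamma^2\Big]\int|M|^2+\Big[\frac34-b_1\gamma^2\Big]\int|\dot M|^2.\]
It remains to choose $\gamma$ so that both brackets are positive.
\begin{itemize}
\item If $n\ge5$, take $\gamma=0$ and note that $\theta_n\ge\frac{176}{81}>2+\frac4{25}$.
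\item If $n=4$, then $b_0=\frac{140}{11}$ and $b_1=\frac{40}{11}$. For $\gamma=\frac14$ the brackets are $-\frac{81}{154}+\frac{53}{44}$ and $\frac34-\frac5{22}$.
\item If $n=3$, then $b_0=\frac{22}7$ and $b_1=\frac97$. For $\gamma=\frac7{11}$ they are $-\frac{19}{15}+\frac{14}{11}=\frac1{165}$ and $\frac34-\frac{63}{121}$.
\end{itemize}
The lemma follows from \eqref{ident}.
\end{proof}

\subsection{Decay estimates and regularity of weak solutions}

Consider weak solutions $u\in W^{1,2}(Q_R)$ to
\begin{equation}\label{frozen}
\Div a(Du)=0\quad\text{in }Q_R,
\end{equation}
where $a$ is $C^1$, in one of three situations.
\begin{itemize}
\item Interior: $Q_r=B_r(0)$. Every matrix is called admissible.
\item Dirichlet: $Q_r=B_r^+$ and $u=0$ on $\{x_n=0\}$. The admissible matrices are $p\otimes e_n$, $p\in\RR^m$.
\item Neumann: $Q_r=B_r^+$, $a$ satisfies N) for the normal $e_n$, and the flux through $\{x_n=0\}$ vanishes. The admissible matrices are those with $\zeta e_n=0$.
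\end{itemize}
We put
\[\cE(r)=\cE_u(r)=\min_{\zeta\text{ admissible}}\Big(\fint_{Q_r}|Du-\zeta|^2dx\Big)^{1/2}.\]

\begin{lemma}\label{decay}
If $\|I-a_\zeta\|\le K<K_n$, there are $C_0$ and $\alpha_0\in(0,1]$, depending only on $n,m,K$, such that
\begin{equation}\label{dec}
\cE(\rho)\le C_0(\rho/R)^{\alpha_0}\cE(R),\qquad 0<\rho\le R.
\end{equation}
The same is true if $a$ is linear and positive definite, with $C_0$ depending on its ellipticity constants.
\end{lemma}

\begin{proof}
The linear case is classical. So is the case $n=2$, where $D^2u\in L^p$ for some $p>2$ by Meyers' estimate (see \cite{Gi}). Let $n\ge3$, and write $a(\zeta)=\zeta-b(\zeta)$, $J=a(Du)$ and $Z=b(Du)=Du-J$.

The method of difference quotients gives $u\in W^{2,2}(Q_r)$ for $r<R$. At the boundary one uses tangential quotients and the bound $|D^2u|\le C|D'Du|$, which comes from the system. In the Neumann case $Je_n$ has zero trace, and by N) so has $D_nu$. The inequalities of Poincar\'e and Caccioppoli read
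\begin{equation}\label{cacc}
C^{-1}\cE(r)^2\le r^2\fint_{Q_r}|D^2u|^2\le C\cE(2r)^2.
\end{equation}
In the Dirichlet case the last term can be replaced by $C\fint_{Q_{2r}}|D'u|^2$. Moreover,
\begin{equation}\label{point}
|D_eZ|\le K|D_eDu|\quad\text{a.e., for all directions }e.
\end{equation}

{\em Step 1: \eqref{dec} holds if $\cE$ is bounded on $(0,R]$.} In the Neumann case we reflect $u$ and the tangential columns of $J$ evenly, and $Je_n$ oddly. This preserves the Sobolev regularity, $\Div J=0$, \eqref{cacc} and \eqref{point}, so the interior argument will apply.

Let $\|V\|_E^2$ be the integral over $E$ of the density of $[V]^2$ in the interior case, and of $w|D'V|^2$ in the Dirichlet case. We claim that
\begin{equation}\label{lower}
\int_0^{R/8}\cE(r)^2\frac{dr}r\le C\|Du\|^2_{Q_{R/4}}.
\end{equation}
In the interior case this follows from \eqref{cacc} and Fubini's theorem. In the Dirichlet case the same reasoning bounds the left side by $C\int_{Q_{R/4}}|x|^{-n}|D'u|^2$. We then use $\int_{S_+}|v|^2\le C\int_{S_+}\og_n^\beta|\nabla v|^2$, which holds on $W^{1,2}_0(S_+)$ because $\beta<1$.

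Let $\rho<R/8$. On each of the shells $Q_{2\rho}\setminus Q_\rho$ and $Q_{R/2}\setminus Q_{R/4}$ we replace $u$ and $J$ by
\[\ell+\eta(u-\ell)\qquad\text{and}\qquad \bar J+\eta(J-\bar J)-X.\]
Here $\eta$ is a radial cutoff, equal to $1$ on the side facing $E=Q_{R/4}\setminus Q_{2\rho}$ and to $0$ on the other side. The affine map $\ell$ is given by Poincar\'e's inequality on the shell, and is a multiple of $x_n$ in the Dirichlet case. The matrix $\bar J$ is the average of $J$ on the shell. Finally, $X$ is Bogovski\u\i's solution of $\Div X=(J-\bar J)D\eta$ in $W^{1,2}_0$ of the full shell, with $\|DX\|_{L^2}\le C\|\Div X\|_{L^2}$ (see \cite[Section III.3]{Ga}). The right side has mean zero: in the interior case because $\Div J=0$, and in the Dirichlet case because we extend it oddly.

We continue the new pair by $\ell,\bar J$ beyond each shell and apply Lemma \ref{inner} or Lemma \ref{half}. Using \eqref{point} on $E$, and Poincar\'e's inequality and \eqref{cacc} on the shells, we obtain
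\[(K_n^2-K^2)\|Du\|_E^2\le C\big(\cE(4\rho)^2+\cE(R)^2\big).\]
As $\cE$ is bounded, both sides of \eqref{lower} are finite, and so $\liminf_{\rho\to0}\cE(\rho)=0$. We let $\rho\to0$ along a suitable sequence. Since $r^n\cE(r)^2$ is nondecreasing, we conclude that
\[\Phi(R):=\int_0^R\cE(r)^2\frac{dr}r\le C\cE(R)^2=CR\,\Phi'(R).\]
The same holds for all smaller radii, so $\Phi(\rho)\le(\rho/R)^{1/C}\Phi(R)$. Together with $\cE(\rho/2)^2\le C\Phi(\rho)$ this gives \eqref{dec}. The constants do not depend on the assumed bound for $\cE$.

{\em Step 2: $\cE$ is bounded.} Put $a_s(\zeta)=\zeta-sb(\zeta)$ for $s\in[0,1]$. These maps satisfy the same hypotheses as $a$. For $s=0$ solutions are harmonic and $\cE$ is bounded. Suppose that $\cE$ is bounded for all solutions associated with $a_s$, and let $u$ be a solution for $a_{s'}$, where $|s'-s|\le\eg\le1$.

Let $v$ solve the problem for $a_s$ in $Q_r$, with $v=u$ on the spherical part of the boundary. For admissible $\zeta$ we have $\int_{Q_r}\ip{b(\zeta),D(u-v)}=0$. Hence
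\[(1-K)\int_{Q_r}|D(u-v)|^2\le(s'-s)\int_{Q_r}\ip{b(Du)-b(\zeta),D(u-v)},\]
and $\fint_{Q_r}|D(u-v)|^2\le C\eg^2\cE_u(r)^2$. Step 1 applies to $v$ and yields
\[\cE_u(\theta r)\le C(\theta^{\alpha_0}+\theta^{-n/2}\eg)\,\cE_u(r).\]
We choose $\theta$ and then $\eg$, depending only on $n,m,K$, so that the factor is at most $1$. Then $\cE_u$ is bounded. After finitely many steps we reach $s=1$.
\end{proof}

We fix $R_\Og\le1$ so small that $\partial\Og$ is a nearly flat graph at this scale. For $x_0\in\bar\Og$ and $R\le R_\Og$ we write $\Og_R=\Og\cap B_R(x_0)$.

\begin{theorem}\label{reg}
Let $a(x,\zeta)$ be $C^1$ in $\zeta$ and satisfy G), N) and, on $\bar\Og_R$,
\[a(x,0)=0,\quad \ip{a_\zeta\xi,\xi}\ge M^{-1}|\xi|^2,\quad \|a_\zeta\|\le M,\quad |a(x,\zeta)-a(y,\zeta)|\le M\frac{|x-y|}R|\zeta|.\]
Let $u\in W^{1,2}(\Og_R)$ be a weak solution to $-\Div a(x,Du)=g\in L^\infty(\Og_R)$, with the homogeneous Dirichlet or Neumann condition on $\partial\Og\cap B_R(x_0)$. Then, for some $\alpha=\alpha(n,m,K)>0$ and $C=C(n,m,K,M,\Og)$,
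\[\sup_{\Og_{R/2}}|Du|+R^\alpha[Du]_{C^\alpha(\Og_{R/2})}\le C\Big(\fint_{\Og_R}|Du|^2\Big)^{1/2}+CR\|g\|_{L^\infty}.\]
\end{theorem}

\begin{proof}
We use Campanato's method. After rescaling, $R=1$ and $\|Du\|_{L^2}+\|g\|_{L^\infty}\le1$. Take $z\in\bar\Og_{3/4}$ as the origin. If $z\in\partial\Og$, we rotate so that locally $\Og=\{x_n>\varphi(x')\}$ with $D\varphi(0)=0$, and flatten by $x\mapsto(x',x_n-\varphi(x'))$. The frozen map $a(0,\cdot)$ is only rotated, so it still satisfies G) and N). We also keep $|a(x,\zeta)-a(0,\zeta)|\le C|x||\zeta|$.

Put $h(r)=1+(\fint_{Q_r}|Du|^2)^{1/2}$. Let $v$ solve the frozen problem in $Q_r$, with $v=u$ on the spherical part of the boundary. Testing with $u-v$ gives $\fint_{Q_r}|D(u-v)|^2\le Cr^2h(r)^2$. We apply Lemma \ref{decay} to $v$, take $\alpha=\alpha_0/2$ and fix $\theta$ small, to get
\[\cE(\theta r)\le\theta^\alpha\cE(r)+Crh(r).\]
By the triangle inequality, also $h(\theta r)\le h(r)+C\cE(r)$. For $r_k=\theta^kr_0$ and $h_k=\max_{j\le k}h(r_j)$ it follows that $\cE(r_k)\le C\theta^{k\alpha}(\cE(r_0)+r_0h_k)$ and $h_k\le Ch(r_0)+Cr_0h_k$. So, if $r_0$ is small and $r\le r_0$,
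\[h(r)\le Ch(r_0),\qquad \cE(r)\le C(r/r_0)^\alpha\big(\cE(r_0)+r_0h(r_0)\big).\]

At boundary points, and at points far from the boundary, we use this with a fixed $r_0$ and obtain $h(r)\le C$ and $\cE(r)\le Cr^\alpha$. Undoing the flattening changes the latter bound by $O(r)$. At the remaining points we take $r_0=\mathrm{dist}(z,\partial\Og)$. The estimate at the nearest boundary point gives $h(r_0)\le C$ and $\cE(r_0)\le Cr_0^\alpha$, so the same bounds follow. Campanato's characterization of H\"older spaces completes the proof.
\end{proof}

\subsection{The proof of Proposition \ref{apriori}}

\begin{proof}
Let $L=\max_{\bar\Og}|Du|=|Du(x_0)|$. Since $\sup|u|\le C(L+\|u\|_{L^1})$, it is enough to estimate $L$. We may assume $L\ge1+\|u\|_{L^1}$, so that $|u|\le CL$. Put
\[R=\min\{R_0,(\Lambda L)^{-1}\},\qquad \lambda_1=\lambda(u(x_0)).\]
At distance $O(R)$ from $x_0$ we have $\Lambda|u-u(x_0)|\le C$. As $\log\lambda$ is $\Lambda$-Lipschitz, $\lambda$ is comparable to $\lambda_1$ on the convex hull of these values of $u$. Hence $a(x,\zeta)=A(x,u(x),\zeta)/\lambda_1$ satisfies the hypotheses of Theorem \ref{reg} on $\Og_R$, with $M$ depending only on the data.

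Let $g=\hat f(x,u,Du)/\lambda_1$ and $g_0=f(u(x_0))/\lambda_1$. By F),
\[|g-g_0|\le C(L+\Lambda L^2)\le CL/R\quad\text{in }\Og_R.\]
Testing the system with a bump function in $\Og_R$ and using $|a(x,Du)|\le CL$, we find that $|g_0|\le CL/R$ as well. Theorem \ref{reg} now gives
\[|Du-Du(x_0)|\le C\theta^\alpha L\quad\text{in }\Og_{\theta R},\qquad \theta\le\tfrac12.\]
The set $\Og_{\theta R}$ contains a ball $B$ of radius $\theta R/4$. Comparing $u$ on $B$ with a linear map of gradient $Du(x_0)$, and fixing $\theta$ small, we obtain
\[\fint_B|u-u_B|\ge(c-C\theta^\alpha)\theta RL=c_1RL,\qquad c_1>0.\]
Let $\mu_0=c_1/2$. Then \eqref{osc} excludes $R=(\Lambda L)^{-1}$. So $R=R_0$, and the last inequality gives $c_1R_0L\le CR_0^{-n}\|u\|_{L^1}$.
\end{proof}

\section{Existence of Strong Solutions}\label{extsec}

Following \cite{Le1}, we put
\[\hat A_\sigma(x,U,\zeta)=\sigma^{-1}A(x,\sigma U,\sigma\zeta)\quad(0<\sigma\le1),\qquad \hat A_0(x,U,\zeta)=A_\zeta(x,0,0)\zeta.\]
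This family is jointly continuous. For $\sigma>0$ it satisfies A), N) and G) with the same constants and with $\lambda(\sigma U)$ in place of $\lambda(U)$. Let $\hat f_\sigma$ be any family with the following properties.
\begin{description}
\item[f)] $\hat f_\sigma(x,U,\zeta)$ is jointly continuous, $\hat f_0=0$ and $\hat f_1=\hat f$. It satisfies F), with $\lambda(\sigma U)$ in place of $\lambda(U)$, uniformly in $\sigma$.
\end{description}
With the boundary condition of \eqref{e1}, we consider
\begin{equation}\label{fam}
-\Div\hat A_\sigma(x,U,DU)=\hat f_\sigma(x,U,DU)+(\sigma-1)U,\qquad \sigma\in[0,1].
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{extthm}
Let $n\ge2$ and assume A), N), G) and f). There is $\mu_0>0$, depending only on $n,m,\Og,K,C_*,C_1,\lambda_0$, such that \eqref{e1} has a strong solution provided that the following hold for all strong solutions $U$ to \eqref{fam}, with some fixed $C$ and $R_0>0$.
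\begin{description}
\item[U)] $\|U\|_{L^1(\Og)}\le C$.
\item[M)] $\Lambda\fint_B|U-U_B|\,dx\le\mu_0$ for all balls $B\subset\Og$ of radius at most $R_0$.
\end{description}
\end{theorem}

\begin{proof}
Let $\mathbf X=C^1(\bar\Og,\RR^m)$. For $w\in\mathbf X$ let $u=T(\sigma,w)$ be the weak solution, with the given boundary condition, to
\[-\Div\hat A_\sigma(x,w,Du)+u_\Og=\hat f_\sigma(x,w,Dw)+(\sigma-1)w+w_\Og.\]
The operator on the left is Lipschitz and strongly monotone on $W^{1,2}_0$, respectively $W^{1,2}$. So $u$ exists, is unique, and depends continuously in $W^{1,2}$ on $(\sigma,w)$. By Theorem \ref{reg}, $T$ maps bounded sets into bounded subsets of $C^{1,\alpha}(\bar\Og)$. Hence $T:[0,1]\times\mathbf X\to\mathbf X$ is continuous and compact.

The map $T(0,\cdot)$ is linear. Its fixed points solve $-\Div(A_\zeta(x,0,0)DU)+U=0$ and therefore vanish. Thus its Leray--Schauder index in any ball centered at $0$ is $\pm1$.

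A fixed point $U$ with $\sigma>0$ is a $C^{1,\alpha}(\bar\Og)$ weak solution to \eqref{fam}. Its difference quotients (the tangential ones near a flattened boundary) are bounded. They solve linear systems $\Div(\mathbb A_hDV+H_h)=0$, with Dirichlet or no-flux conditions, where the $\mathbb A_h$ are equicontinuous and uniformly positive definite and the $H_h$ are uniformly bounded. The linear $W^{1,p}$ estimates bound these quotients in $W^{1,p}$ for every $p<\infty$, and the second normal derivative is recovered from the system. So $U$ is a strong solution, and U) and M) apply to it.

Because $\lambda\ge\lambda_0$, the right side of \eqref{fam} satisfies F) uniformly in $\sigma$. Proposition \ref{apriori} then bounds all fixed points in $\mathbf X$. By homotopy invariance, $T(1,\cdot)$ has index $\pm1$ in a large ball. Its fixed point is the desired solution.
\end{proof}

\begin{rem}
The conditions f.0)--f.2) of \cite{Le1} imply f). Indeed, applied to polynomials of degree at most two, they bound $\partial_\zeta\hat f_\sigma(U,\zeta)$ and $\partial_U\hat f_\sigma(U,0)$ by $C\lambda(\sigma U)$, so one can take $f=\hat f_\sigma(\cdot,0)$ in F). The conditions U) and M) of \cite{Le1}, which ask for a $W^{1,2}$ bound and for smallness at every level $\mu_0$, also imply ours.
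\end{rem}

\subsection{Some examples}

If $A$ does not depend on $u$, we can take $\lambda$ constant and $\Lambda=0$, and then M) is void. If $\hat f$ is bounded and $\hat f_\sigma=\sigma\hat f$, testing the Dirichlet problem \eqref{fam} with $U$ gives a $W^{1,2}$ bound. This proves the following.

\begin{corol}\label{cor1}
If $A=A(x,\zeta)$ satisfies A) and G), and $\hat f$ is bounded and continuous, then the Dirichlet problem \eqref{e1} has a strong solution.
\end{corol}

The generalized SKT systems were treated in \cite{Le1,Le2} for $n\le4$. Under the growth conditions of \cite{Le1}, no restriction on the dimension is needed.

\begin{corol}
Let $n\ge2$ and $P\in C^2(\RR^m,\RR^m)$. Suppose that $P_u(u)\zeta$ satisfies A) with $\lambda(u)\sim(1+|u|)^k$, $k\ge0$, and that $f$ is continuous with $|f(u)|\le C(1+|u|)^{k+1}$. If U) holds for $\hat f_\sigma=\sigma f(\sigma U)$, then $-\Delta P(u)=f(u)$ has a strong solution with the given boundary condition.
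\end{corol}

\begin{proof}
Only M) needs checking. For $\sigma>0$ let $V=\sigma^{-1}(P(\sigma U)-P(0))$, which satisfies the same boundary condition as $U$. By A),
\[c(1+\sigma|U|)^k|U|\le|V|\le C(1+|U|)^{k+1}.\]
Hence $|\Delta V|\le C(1+|V|)$, and U) bounds $\int_\Og|V|^{1/(k+1)}$. For $p>n$ we get
\[\|V\|_{C^1}\le C(1+\|V\|_{L^p})\le C\Big(1+\|V\|_{L^\infty}^{1-\frac1{p(k+1)}}\Big).\]
So $DV=P_u(\sigma U)DU$ is uniformly bounded. Then so is $DU$, and M) follows.
\end{proof}

\section{Nonexistence and Optimality of the Spectral Gap}\label{optsec}

\begin{theorem}\label{nonext}
Let $n\ge3$, $m\ge n(n+1)/2$ and $\Og=B_1$. There are a smooth $A=A(\zeta)$, satisfying A) with constant $\lambda$ and $\Lambda=0$, and a smooth bounded $\hat f=\hat f(\zeta)$ with bounded derivative, such that the Dirichlet problem \eqref{e1} has no strong solution. Any one of the following can be required in addition:
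\begin{description}
\item[a)] $A$ is a gradient, and $C_*$ is any given number larger than $(1+K_n)/(1-K_n)$;
\item[b)] $\|I-A_\zeta\|\le K_n$;
\item[c)] $C_*<3$, if $n=5$.
\end{description}
The same holds for the Neumann problem, with smooth data $A(x,\zeta)$ satisfying N) and $\hat f=g(x)-u$.
\end{theorem}

For these systems and $\hat f_\sigma=\sigma\hat f$, the solutions to \eqref{fam} are bounded in $W^{1,2}$, and M) holds for every $\mu_0$, as for Corollary \ref{cor1}. So only the inequality $K<K_n$ in Theorem \ref{extthm} is violated. In case a) with $n=3,4$, and in case c), the Dirichlet examples satisfy all the hypotheses of \cite[Theorem 3.2]{Le1}.

We use the trace free form of Ne\v cas's map \cite{Ne,HLN,SY},
\[u_0(x)=rY(\og),\qquad Y=\og\otimes\og-I/n,\]
with values in the space $\mathbb S$ of trace free symmetric matrices. The splitting of $Du_0$ under the action of $O(n)$ is the one used by \v Sver\'ak and Yan \cite{SY}. What we add is the exact constant.

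\begin{propo}\label{sing}
In each of the cases a), b), c) there is a smooth map $a$ on $\mathbb S\otimes\RR^n$, satisfying A) and the stated property, such that $\Div a(Du_0)=0$ weakly in $\RR^n$. The map $u_0$ is Lipschitz but not $C^1$.
\end{propo}

\begin{proof}
The entries of $Y$ are spherical harmonics of degree $2$. We write $Du_0=G(\og)=G_1+G_3$, where
\[G_1=\frac{n+1}{n+2}(2Y\otimes\og+\nabla Y),\qquad G_3=\frac1{n+2}(\nabla Y-nY\otimes\og).\]
The bounded field $J=G_1-\frac2nG_3=2Y\otimes\og+\frac{n-1}n\nabla Y$ is divergence free away from $0$, hence weakly in $\RR^n$. So it suffices to make $a(G)$ a multiple of $J$, up to an additive constant which we choose so that $a(0)=0$.

By \eqref{vsh}, the components of $G_k$ are spherical harmonics of degree $k$. Since $G_k$ is $O(n)$-equivariant,
\[\ip{G_k(\og),G_l(\tilde\og)}=\delta_{kl}|G_k|^2P_k(\og\cdot\tilde\og),\qquad P_1(s)=s,\quad P_3(s)=\frac{(n+2)s^3-3s}{n-1}.\]
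In particular the values of $G_1$ and $G_3$ span orthogonal subspaces $E_1,E_3$, with projections $\Pi_1,\Pi_3$, and $G$ is an embedding. From $|\nabla Y|^2=2n|Y|^2$ we get $|G_3|^2/|G_1|^2=n/(2(n+1)^2)$. For $-1\le s<1$,
\[\frac{1-P_3(s)}{1-s}=\frac{(n+2)(1+s+s^2)-3}{n-1}<\rho:=P_3'(1)=\frac{3(n+1)}{n-1}.\]
Writing $\delta V=V(\og)-V(\tilde\og)$ for $\og\ne\tilde\og$, we deduce that
\begin{equation}\label{chord}
|\delta G_3|^2<\tau|\delta G_1|^2,\qquad \tau=\frac{3n}{2(n^2-1)}.
\end{equation}
Put $q_n=n^2-2n+3$ and
\[Z=G-\frac{n(n-2)}{q_n}J=\frac{3G_1+(n^2-1)G_3}{q_n},\qquad \phi(s)=\frac{9+(n^2-1)^2s}{q_n^2(1+s)}.\]
The function $\phi$ is strictly increasing and $\phi(\tau)=K_n^2$. Therefore
\begin{equation}\label{short}
|\delta Z|<K_n|\delta G|,\qquad |\nabla_eZ|=K_n|\nabla_eG|\quad\text{for $e$ tangent to $S$}.
\end{equation}

{\em Case a).} We use the theorem of Wells and Le Gruyer \cite{We,LG}. It states that a function $\Psi$ and a field $W$ on a subset of a Euclidean space extend to a $C^{1,1}$ function and its gradient, with $\mathrm{Lip}(D\Psi)\le L$, provided that for all $y,z$ in the subset
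\[\Psi(z)\le\Psi(y)+\tfrac12\ip{W(y)+W(z),z-y}+\tfrac L4|y-z|^2-\tfrac1{4L}|W(y)-W(z)|^2.\]
On $\Gamma=G(S)$ we take $\Psi=0$, $W(G)=Z$ and $L=K_n$. The inner product vanishes because $|G_1|$ and $|G_3|$ are constant, so the condition follows from \eqref{short}.

We average the extension over $O(n)$ and mollify it with a radial kernel. This gives smooth invariant functions $\Psi_\eg$ with $\|D^2\Psi_\eg\|\le K_n$ and $D\Psi_\eg(G)\to Z$. The vectors of $\mathbb S\otimes\RR^n$ fixed by the stabilizer of $\og$ form a plane, spanned by $G_1(\og)$ and $G_3(\og)$. Hence $D\Psi_\eg(G)=Z+\eg_1G_1+\eg_3G_3$ with constants $\eg_k\to0$. Let $a=DF$, where
\[F(\zeta)=\tfrac12\big(|\zeta|^2+\eg_1|\Pi_1\zeta|^2+\eg_3|\Pi_3\zeta|^2\big)-\Psi_\eg(\zeta).\]
Then $a(G)=G-Z$ is a multiple of $J$, and $\|I-D^2F\|\le K_n+o(1)$ as $\eg\to0$.

{\em Case b).} We need a smooth $b$ with $\|Db\|\le K_n$ and $b(G)=Z$; then $a(\zeta)=\zeta-b(\zeta)+b(0)$ will do. We first construct $b$ near $\Gamma$.

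The maps $G$ and $Z$ induce constant multiples of the round metric, so their covariant Hessians are normal to the respective tangent spaces. For a symmetric tensor $T$ at $\og$ we have $\nabla^2G_1:T=-(\tr T)G_1$ and $\ip{\nabla^2G_3:T,G_3}=-\rho(\tr T)|G_3|^2$. Thus $|\nabla^2G_3:T|^2\ge\rho\tau|\nabla^2G_1:T|^2$, and
\[|\nabla^2Z:T|^2\ge\phi(\rho\tau)|\nabla^2G:T|^2,\qquad \phi(\rho\tau)>K_n^2.\]
Let $L_\og$ be the linear map whose adjoint sends $\nabla^2Z:T$ to $K_n^2\,\nabla^2G:T$ and vanishes on the orthogonal complement of these vectors. It is equivariant, hence smooth in $\og$. Also $\|L_\og\|<K_n$, and its range is orthogonal to $\nabla Z$. For small $y$ normal to $\Gamma$ at $G(\og)$, and a constant $M$, define
\[b_0(G(\og)+y)=(1-M|y|^2)Z(\og)+L_\og y.\]
Consider a curve $\zeta=G(\og)+y$, and let a dot now denote the derivative along it. With $e=\dot\og$ and $h=\ip{y,\nabla^2_{ee}G}$, the orthogonality relations above and $\ip{Z,\nabla_eZ}=0$ give
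\begin{align*}
|\dot\zeta|^2&=|\nabla_eG|^2-2h+|\dot y|^2,\\
|\dot b_0|^2&=K_n^2(1-M|y|^2)^2|\nabla_eG|^2-2K_n^2(1-M|y|^2)h+\big|L_\og\dot y+O(|y||e|+M|y||\dot y|)\big|^2.
\end{align*}
So, for $M|y|^2\le1$,
\[|\dot b_0|^2-K_n^2|\dot\zeta|^2\le-(cM-C-CM|y|)|y|^2|e|^2-(c-CM^2|y|^2)|\dot y|^2.\]
Fixing $M$ large, we get $\|Db_0\|\le K_n-c|y|^2$ in some tube $\{|y|\le\eg_0\}$.

For small $\eg$, the restriction of $b_0$ to the shell $\{\eg\le|y|\le4\eg\}$ has a Lipschitz constant $K'<K_n$. Indeed, a chord of length at most $\eg_0/2$ stays in the tube, and a fixed fraction of it (depending on $\eg$) lies in $\{|y|\ge\eg/2\}$. For longer chords we use \eqref{short} and compactness. By Kirszbraun's theorem this restriction has a global $K'$-Lipschitz extension. Let $b_1$ be a mollification of it, and put $b=\chi b_0+(1-\chi)b_1$, where the cutoff $\chi$ is $1$ on $\{|y|\le2\eg\}$ and is supported in $\{|y|\le3\eg\}$. If the mollification is fine enough, then $\|Db\|\le K_n$ everywhere.

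{\em Case c).} For $n=5$, \eqref{chord} shows that $G_1(\og)\mapsto\frac75G_3(\og)$ has Lipschitz constant at most $\frac75\sqrt{5/16}<\frac45$. We extend it to $\psi:E_1\to E_3$ by Kirszbraun's theorem, average over $O(n)$, mollify, and multiply by a constant close to $1$. As in case a), this yields a smooth $\psi$ with $\psi(G_1)=\frac75G_3$ and $L=\mathrm{Lip}\,\psi<\frac45$. Then $a(\zeta)=\zeta-\psi(\Pi_1\zeta)$ satisfies $a(G)=J$. Since $E_1\perp E_3$, we have $\ip{a_\zeta\xi,\xi}\ge(1-L/2)|\xi|^2$, while $\|a_\zeta\|\le1+L<3(1-L/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonext}]
Let $a$ be as in Proposition \ref{sing}, and let $\eta\in C_c^\infty(B_1)$ equal $1$ near $0$. Then $g=-\Div a(D(\eta u_0))$ belongs to $C_c^\infty(B_1\setminus\{0\})$. For $(v,z)$ with values in $\mathbb S\times\RR$, which has dimension $n(n+1)/2$, consider
\[-\Div a(Dv)=g(Dz),\qquad -\Delta z=-n\quad\text{in }B_1,\qquad (v,z)=0\quad\text{on }\partial B_1.\]
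For larger $m$ we append Laplace equations. The properties a), b), c) are unaffected by the added Laplacians. Any solution has $z=(|x|^2-1)/2$, so $Dz=x$. By strict monotonicity $v=\eta u_0$, which is not $C^1$.

For the Neumann problem, choose $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\eta$. Take $A=\chi a(\zeta)+(1-\chi)\zeta$ and $\hat f=g+\eta u_0-u$, and append equations $-\Delta z=-z$. The first block again has $\eta u_0$ as its only weak solution.
\end{proof}

\end{document}
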